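# WIENER CRITERIA FOR INVASION PERCOLATION AND THE MINIMAL SPANNING FOREST IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We study invasion percolation on $\mathbb Z^d$, for the nearest-neighbor lattice with $d\ge 11$ and for sufficiently spread-out lattices with $d\ge 7$. We prove that the invasion cluster visits a set infinitely often whenever a Wiener series of $(d-4)$-dimensional capacities diverges. The same holds for every tree of the minimal spanning forest, with $d-6$ in place of $d-4$. As a consequence, the critical dimensions for intersections of independent copies are $8$ for two invasion clusters, $10$ for an invasion cluster and a tree, and $12$ for two trees. In each case there are infinitely many intersections at the critical dimension. We also show that dimension $8$, originally proposed by Newman and Stein as the threshold for two invasions to merge, is the threshold for them to touch and for their joint law to be singular with respect to the product law.

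The main step is a lower bound on the probability of reaching a target which holds conditionally on the past of the invasion, and which can therefore be applied on successive scales.

## 1. Introduction and main results

### 1.1. Motivation and background

Assign independent uniform weights $U_e\in(0,1)$ to the edges of an infinite connected graph. The *invasion* from a vertex $x$, introduced by Wilkinson and Willemsen [17], repeatedly accepts the lightest edge of its *frontier*, which is the set of edges joining a visited vertex to an unvisited one. The vertices it eventually visits form the *invasion percolation cluster* $C(x)$. The edges accepted by all the invasions form the *minimal spanning forest*, and we write $T(x)\supset C(x)$ for the vertex set of the tree containing $x$. We have $T(x)=T(y)$ if and only if $C(x)\cap C(y)\neq\varnothing$, and in that case the two clusters differ by a finite set [3, 14].

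Angel, Goodman, den Hollander and Slade [4] analyzed the invasion cluster on a regular tree. They showed that it shares its exponents with the incipient infinite cluster, although the two laws are mutually singular, and they asked for a corresponding theory on $\mathbb Z^d$ with $d>6$. One of their motivations was the highly disordered spin glass of Newman and Stein [15], whose ground states are described by choosing one sign for each tree of the forest. By comparing two invasions with two independent four-dimensional sets, Newman and Stein suggested that the critical dimension for connectivity of the forest is $8$. Jackson and Read [13] argued that it is $6$. Bai, Gu and Peres [6] recently proved that the forest is disconnected under a mean-field assumption when $d>6$, and they found the orders of $\mathbb P(z\in C(0))$ and $\mathbb P(z\in T(0))$.

In this paper we pass from single points to arbitrary sets, and from expectations to almost sure statements. The model for such results is Wiener's test for random walk [12]. For critical branching random walk there is a test due to Zhu [18], and the capacity appearing in it was compared with Riesz capacity by Asselah, Schapira and Sousi [5]. Schapira [16] proved that high-dimensional critical percolation is intersection equivalent to branching random walk. Dimension-dependent intersection properties of the uniform spanning forest were studied by Benjamini, Kesten, Peres and Schramm [8].

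For invasion percolation, the difficulty is that the whole past acts as an obstacle and alters the law of the weights on its boundary. Moreover, in the borderline cases the chance of success on the $n$th dyadic scale is only of order $1/n$, so there is very little room for loss.

Our results have two limitations. We prove the sufficiency half of Wiener's test, and obtain converses only in the applications, not for general sets. Also, we do not settle whether the forest is connected in low dimensions.

### 1.2. The mean-field setting

Fix $d>6$ and $R\ge1$, and join $x,y\in\mathbb Z^d$ when $0<\|x-y\|_1\le R$. Let $\Delta$ be the degree, $|x|$ the supremum norm, $B(x,r)$ the corresponding ball, and $B(r)=B(0,r)$. An edge is *$p$-open* if $U_e\le p$, and a *critical cluster* is a $p_c$-open cluster. Let $\tau$ be the critical two-point function, and put
$$k_j(x)=(1+|x|)^{j-d}.$$
We assume throughout that
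$$\tau(x)\asymp k_2(x).\tag{1.1}$$
This is known for $R=1$ and $d\ge11$ [9, 10], and for large $R$ and $d\ge7$ [11].

We write $\lesssim$ for inequality up to a constant factor. Recall that $k_i*k_j\lesssim k_{i+j}$ when $i,j>0$ and $i+j<d$. Also, for $r\geq2$,
$$\sum_{|z|\le r}k_i(z)k_j(z)\lesssim\lambda_{i+j}(r),\qquad \lambda_s(r)=\begin{cases}r^{s-d},&s>d,\\ \log r,&s=d,\\ 1,&s<d.\end{cases}\tag{1.2}$$

We use three results of [6], all valid under (1.1). The first is [6, Theorem 1.2], which gives
$$\mathbb P(z\in C(0))\lesssim k_4(z),\qquad \mathbb P(z\in T(0))\lesssim k_6(z).\tag{1.3}$$
The second concerns the *weak-exit model* in a finite set $D\ni0$, in which the edges leaving $D$ have weights uniform on $(p_c,1)$. By [6, Proposition 3.1], uniformly in $D$,
$$\mathbb P(\text{the weak-exit invasion from }0\text{ first leaves }D\text{ at }z)\lesssim k_2(z).\tag{1.4}$$
For the third, let $\mathcal I_b$ be the set of vertices in infinite $(p_c+b)$-open clusters, and let $V_b$ be the set of vertices visited by the invasion from $0$ before it first visits $\mathcal I_b$. The tail estimate for the radius in [6, Section 8], with $D\uparrow\mathbb Z^d$, gives
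$$\lim_{t\to\infty}\limsup_{b\downarrow0}\mathbb P\big(V_b\not\subset B(tb^{-1/2})\big)=0.\tag{1.5}$$

Finally, a *ghost field* of intensity $h$ marks each vertex independently with probability $1-e^{-h}$. Let $M(p,h)$ be the probability that the $p$-open cluster of $0$ contains a marked vertex. Since (1.1) implies the triangle condition,
$$M(p_c+b,h)\lesssim\sqrt h+b,\qquad b\ge0,\ h>0.\tag{1.6}$$
For $b=0$ this is due to Barsky and Aizenman [7]. The general case follows by integrating the inequality $\partial_pM\lesssim M\,\partial_hM$ of [1] along level lines. In particular, $\mathbb P(0\in\mathcal I_b)\lesssim b$, and the critical cluster $\mathcal K$ of $0$ satisfies
$$\mathbb P(|\mathcal K|\ge t)\lesssim t^{-1/2},\qquad \mathbb E(|\mathcal K|\wedge t)\lesssim t^{1/2}.\tag{1.7}$$

### 1.3. Main results

#### 1.3.1. Wiener criteria

For a finitely supported measure $m$, write $|m|$ for its mass and
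$$\mathcal E_j(m)=\sum_{u,v}m(u)m(v)k_j(u-v).$$
Finite sets are identified with their counting measures. The *capacity* $\operatorname{Cap}_j(A)$ of a finite set $A$ is the reciprocal of the minimum of $\mathcal E_j$ over probability measures on $A$, with $\operatorname{Cap}_j(\varnothing)=0$. Put
$$\Lambda_n=\{z:2^n\le|z|<2^{n+1}\},\qquad X_4(x)=C(x),\qquad X_6(x)=T(x).$$

**THEOREM 1.1.** *Let $j\in\{4,6\}$.*

(a) *There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $A\subset\Lambda_n$,*
$$\mathbb P(X_j(0)\cap A\ne\varnothing)\ge c\,2^{-n(d-j)}\operatorname{Cap}_j(A).$$

(b) *If $A\subset\mathbb Z^d$ satisfies*
$$\sum_n2^{-n(d-j)}\operatorname{Cap}_j(A\cap\Lambda_n)=\infty,\tag{1.8}$$
*then a.s. $X_j(x)\cap A$ is infinite for every $x$.*

**COROLLARY 1.2.** *Let $A=\mathbb Z^{d-k}\times\{0\}^k$. Almost surely, every invasion cluster has infinite intersection with $A$ if $k\le4$, and finite intersection if $k\ge5$. Almost surely, every tree has infinite intersection with $A$ if $k\le6$. If $k\ge7$, then a.s. every tree has finite intersection with $A$, and some tree misses $A$.*

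In the language of [15], the spins on a coordinate subspace determine the sign of every tree exactly when the subspace has codimension at most $6$.

#### 1.3.2. Independent copies

A prime denotes an object constructed from an independent family of weights.

**THEOREM 1.3.** *Let $i,j\in\{4,6\}$. Almost surely, for all $x$ and $y$, the set $X_i'(x)\cap X_j(y)$ is infinite if $d\le i+j$ and finite if $d>i+j$.*

For example, on the nearest-neighbor lattice $\mathbb Z^{12}$, every tree of one forest meets every tree of an independent forest infinitely often. On $\mathbb Z^{13}$, no such pair does.

#### 1.3.3. Two invasions in the same medium

The next theorem identifies the dimensions in which two invasions can be treated as independent, as they are in the heuristic of [15].

**THEOREM 1.4.** *Let $\mathcal D(x,y)$ be the total variation distance between the laws of $(C(x),C(y))$ and $(C(x),C'(y))$.*

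(a) *If $d\in\{7,8\}$, then a.s. any two disjoint invasion clusters are joined by infinitely many edges. Moreover, $\mathcal D(x,y)=1$ for all $x,y$.*

(b) *If $d\ge9$, then for large $|x-y|$,*
$$\mathbb P\big(C(x),C(y)\text{ are disjoint and joined by an edge}\big)\asymp\mathcal D(x,y)\asymp|x-y|^{8-d}.$$

Thus, in dimensions $7$ and $8$, two distant invasions are unlikely to merge, but they are certain to come into contact again and again.

### 1.4. Outline

In Section 2 we decompose the invasion into critical clusters and show that, after $r^4$ steps, most of its vertices are regular in a suitable sense. Section 3 contains an estimate, for independent weights, on the probability that a critical cluster forms a bridge from a given set to a target. Section 4 combines the two to prove Theorem 1.1 and Corollary 1.2. Theorems 1.3 and 1.4 are proved in Section 5.

The idea of leaving the invaded region through a slightly supercritical edge into a critical cluster, and of measuring the availability of such edges by a capacity, comes from [13] and [6]. We use the BK and Harris inequalities, and the tree-graph bounds of Aizenman and Newman [2], without further comment.

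## 2. Avalanches and regular sets

In Section 2.1 we describe the conditional law of the weights given the past. Sections 2.2 and 2.3 describe the invasion on spatial scale $r$.

### 2.1. Histories and avalanches

An *entrance* is either the starting vertex or a vertex reached through an edge of weight above $p_c$. After each entrance, the invasion visits the whole critical cluster of that vertex before it makes another entrance. We call this cluster an *avalanche*. It is finite by (1.7). Given the past, an avalanche is the critical cluster of its entrance in the graph with the earlier avalanches removed, so it is dominated by an ordinary critical cluster.

For the invasion from $0$,
$$\mathbb P(z\text{ is an entrance})\lesssim k_2(z).\tag{2.1}$$
To see this for $z\ne0$, take $D=B(n)\setminus\{z\}$, and replace each weight below $p_c$ on an edge leaving $D$ by an independent uniform weight on $(p_c,1)$. This produces the weak-exit model. If $z$ is an entrance, then all edges from $z$ to earlier vertices have weight above $p_c$. For large $n$, the replacement therefore does not change the invasion up to its visit to $z$. Now apply (1.4).

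Suppose that finitely many invasions have been run, each up to a stopping time or to the end of an avalanche. Their *history* records the accepted edges and weights, together with the completion of the last avalanche where applicable. Let $W$ be the set of visited vertices. Given the history, the weights of the edges not contained in $W$ are independent, with the following laws:

- An edge with no endpoint in $W$ has weight uniform on $(0,1)$.
- An edge $e$ from $e^-\in W$ to $e^+\notin W$ has weight uniform on $(s_e,1)$.

The *threshold* $s_e$ is the largest weight accepted by an invasion while $e$ was on its frontier, or $0$ if there is none. It is raised to at least $p_c$ if $e$ is on the frontier of an invasion stopped at the end of an avalanche. These statements hold because the history constrains an unaccepted edge only through such lower bounds.

Once an invasion has visited $\mathcal I_b$, it accepts no further weight above $p_c+b$. Hence
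$$e^-\in\mathcal I_b\quad\Longrightarrow\quad s_e\le p_c+b.\tag{2.2}$$
Unless the invasion starts in $\mathcal I_b$, it enters that set at a time when its whole frontier has weight above $p_c+b$. So the first visit is at an entrance, and $C(0)\setminus\mathcal I_b=V_b$.

### 2.2. The invasion on scale $r$

For an integer $r\ge2$, let $K_r(x)$ be the set visited by the invasion from $x$ at the end of the avalanche containing its $r^4$th vertex. Write $K_r=K_r(0)$.

**LEMMA 2.1.** *For every $\delta>0$ there is an $L$ such that, for all large $r$, the following hold with probability at least $1-\delta$: the set $K_r$ consists of at most $Lr^2$ avalanches, $K_r\subset B(Lr)$, and $|K_r|\le Lr^4$.*

PROOF. Put $b=r^{-2}$. Every entrance made through a weight above $p_c+b$ is adjacent to $V_b$. By (1.5) and (2.1), the number of such entrances, divided by $r^2$, is tight. Every other entrance of $K_r$, apart from $0$, uses an edge with weight in $(p_c,p_c+b]$ incident to one of the first $r^4$ vertices. By revealing the weights at each vertex as it is visited, we see that the expected number of these edges is at most $\Delta r^4b$. This proves the first assertion, with a constant $L_0$.

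Next put $b'=\kappa r^{-2}$. If an entrance is the first vertex visited in $\mathcal I_{b'}$, then its infinite cluster avoids all earlier vertices. For each entrance, this has conditional probability at most $\mathbb P(0\in\mathcal I_{b'})\lesssim b'$. The probability that it happens at one of the first $L_0r^2$ entrances is therefore $\lesssim L_0\kappa$. For small $\kappa$ we thus have $K_r\subset V_{b'}$ with high probability, and (1.5) gives the second assertion. The third follows from the second and (1.3), by Markov's inequality. □

### 2.3. Regular sets

Given a history with visited set $W$, we call $S\subset W$ *$H$-regular* (on scale $r$) if
$$\sup_{w\in\mathbb Z^d}\sum_{u\in S}k_2(w-u)\le H\quad\text{and}\quad s_e\le p_c+Hr^{-2}\ \text{ for every edge }e\text{ from }S\text{ to }W^c.\tag{2.3}$$
This property is determined by the history.

**LEMMA 2.2.** *For every $\delta\in(0,1/2)$ and $D\ge1$ there is an $H$ such that the following hold for all large $r$.*

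(a) *There is a translation-covariant function $\mathcal R\subset\mathbb Z^d$ of the weights such that $W\cap\mathcal R\cap B(Dr)$ is $H$-regular for every history, and*
$$\mathbb P(|K_r\setminus\mathcal R|>\delta r^4)\le\delta.$$

(b) *With probability at least $1-\delta$, the set $K_r$ contains a critical cluster $\mathcal K$ with $|\mathcal K|\ge r^4/H$ and $\mathcal E_4(\mathcal K)\le H\lambda_8(r)|\mathcal K|$.*

PROOF. Take $L$ from Lemma 2.1 with $\delta/10$ in place of $\delta$. Let $\mathcal K_i$, $i\le Lr^2$, be the successive avalanches, with entrances $z_i$, and put $\mathcal K_i^*=\mathcal K_i\cap B(z_i,\rho)$, where $\rho=2Lr$. On the event of Lemma 2.1, each avalanche of $K_r$ is one of these and satisfies $\mathcal K_i=\mathcal K_i^*$.

Let $\mathcal L$ be the set of vertices whose critical cluster has at least $\eta r^4$ vertices. By (1.7),
$$\mathbb E\sum_i|\mathcal K_i\setminus\mathcal L|\lesssim L\sqrt\eta\,r^4.$$
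Fix $\eta$ so small that $|K_r\setminus\mathcal L|\le\delta r^4/3$ with probability at least $1-\delta/5$. Constants may now depend on $L,\eta,D$.

For $j\in\{2,4\}$, the tree-graph bound gives
$$\mathbb E\,\mathcal E_j(\mathcal K_i^*)\le\sum_w\tau(w)\sum_{u,v\in B(\rho)}\tau(u-w)\tau(v-w)k_j(u-v).$$
When $|w|\le2\rho$, the inner sum is $\lesssim\sum_{|u|\le3\rho}k_2(u)k_{j+2}(u)\lesssim\lambda_{j+4}(r)$. The terms with $|w|>2\rho$ contribute $\lesssim\rho^{6-2d}\rho^{d+j}$. Therefore
$$\mathbb E\sum_i\mathcal E_j(\mathcal K_i^*)\lesssim r^4\lambda_{j+4}(r).\tag{2.4}$$
With $j=4$, Markov's inequality and the choice of $\eta$ prove (b).

Given the first $i$ avalanches, a vertex outside them lies in $\mathcal L$ with probability $\lesssim r^{-2}$. Since $\mathbb E|\mathcal K_i^*|\lesssim r^2$, we obtain
$$\mathbb E\sum_i\ \sum_{u\in\mathcal K_i^*}\ \sum_{\substack{v\in\mathcal L\cap B(u,2Dr)\\ v\notin\mathcal K_1\cup\dots\cup\mathcal K_i}}k_2(u-v)\lesssim r^4.\tag{2.5}$$
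Define
$$\Phi(u)=\sum_{v\in\mathcal L\cap B(u,2Dr)}k_2(u-v).$$
On the event of Lemma 2.1, the sum of $\Phi$ over $K_r\cap\mathcal L$ is at most the random variable in (2.4), with $j=2$, plus twice the one in (2.5). The factor two accounts for pairs in which $v$ lies in an earlier avalanche than $u$. Since $\lambda_6=1$, this sum divided by $r^4$ is tight.

Now put
$$\mathcal R=\{u\in\mathcal L\cap\mathcal I_{H_0/r^2}:\Phi(u)\le H_0\}.$$
For large $H_0$, with high probability at most $\delta r^4/3$ vertices of $K_r\cap\mathcal L$ have $\Phi>H_0$. By (1.5) and (1.3), we also have $|V_{H_0/r^2}|\le\delta r^4/3$ with high probability. This gives the probability bound in (a).

It remains to check (2.3) for $S=W\cap\mathcal R\cap B(Dr)$. The bound on thresholds is (2.2). If $y$ is a point of $S$ nearest to $w$, then $|y-u|\le2|w-u|$ for all $u\in S$, so
$$\sum_{u\in S}k_2(w-u)\le2^d\Phi(y)\le2^dH_0.$$
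Any $H\ge2^dH_0$ will do. □

## 3. A bridging estimate

This section concerns independent weights only. Let $K$ and $O$ be disjoint finite sets, and put $W=K\cup O$. We think of $K$ as the past of an invasion and of $O$ as an obstacle. Edges with no endpoint in $W$ have uniform weights. Each edge $e$ from $K$ to $W^c$ has weight uniform on $(s_e,1)$, where $s_e\ge p_c$. Write $\tau^W$ for the critical two-point function in the graph with $W$ removed.

Fix $H\ge1$. Let $E$ be a set of edges from $K$ to $W^c$ with $s_e\le p_c+Hr^{-2}$. Let $(a_i)$ be a finite family of *targets* in $W^c$, with repetitions allowed. Each target is *active* with probability $q_i$, independently of everything else. Put
$$\mu=r^{-2}\sum_{e\in E}\delta_{e^+},\qquad m=\sum_iq_i\delta_{a_i},\qquad I=\sum_{u,a}\mu(u)\tau^W(u,a)m(a).\tag{3.1}$$
Let $p=p_c+2Hr^{-2}$, and let $K^+\supset K$ be the set of vertices joined to $K$ by $p$-open paths avoiding $O$.

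**PROPOSITION 3.1.** *Suppose that the supports of $\mu$ and $m$ lie in $B(Hr)$ and are at distance at least $r$ from each other, and that*
$$|K|\le Hr^4,\qquad\mathcal E_4(\mu)\le H|\mu|,\qquad\mathcal E_4(m)\le H|m|,\qquad I\ge H^{-1}|m|r^{4-d}.\tag{3.2}$$
*There is an $H'$, depending only on $H$ and the lattice, such that for $r\ge H'$,*
$$\mathbb P\big(K^+\text{ contains an active target and }|K^+|\le H'r^4\big)\ge I/H'.$$

PROOF. Constants may depend on $H$. The assumptions imply that $|\mu|\lesssim r^2$ and $|m|\lesssim r^{d-4}$. In this proof, critical clusters are taken in the graph with $W$ removed. Summing over these clusters, we have
$$I=\mathbb E\sum_{\mathcal K}\mu(\mathcal K)m(\mathcal K).\tag{3.3}$$

*Truncation.* Put $\varphi=\tau*m$ and $\psi=\tau*\mu$. Since $\tau*\tau\lesssim k_4$,
$$\sum_w\varphi(w)^2\lesssim|m|,\qquad\sum_w\psi(w)^2\lesssim r^2,\qquad\sum_w\varphi(w)\psi(w)\lesssim|m|r^{6-d}.$$
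At distance at least $r/2$ from the support of $m$, we have $\varphi\lesssim|m|r^{2-d}\lesssim r^{-2}$. At distance at least $r/2$ from the support of $\mu$, we have $\psi\lesssim r^{4-d}\le r^{-2}$. Every vertex falls under one of these two cases. The tree-graph bound therefore gives
$$\mathbb E\sum_{\mathcal K}\mu(\mathcal K)m(\mathcal K)[\mu(\mathcal K)+m(\mathcal K)]\le\sum_w\varphi\psi(\psi+\varphi)(w)\lesssim|m|r^{4-d}\lesssim I.$$
A cluster with more than $tr^4$ vertices meets a ghost field of intensity $1/(tr^4)$ with probability at least $1/2$. Applying the tree-graph bound with one branch ending in the ghost field, and then (1.6), we get
$$\mathbb E\sum_{\mathcal K}\mu(\mathcal K)m(\mathcal K)1_{\{|\mathcal K|>tr^4\}}\le2M\Big(p_c,\frac1{tr^4}\Big)\sum_w\varphi(w)\psi(w)\lesssim t^{-1/2}I.$$
Call $\mathcal K$ *moderate* if $\mu(\mathcal K)+m(\mathcal K)\le t$ and $|\mathcal K|\le tr^4$. We fix $t$ so large that moderate clusters contribute at least $I/2$ to (3.3).

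*Disjoint events.* For $e\in E$, let $\mathcal K_e$ be the critical cluster of $e^+$. Call $e$ *successful* if it is $p$-open and $\mathcal K_e$ contains an active target. Let $Y_e$ be the number of vertices outside $W\cup\mathcal K_e$ that are joined to $K\cup\mathcal K_e$ by $p$-open paths avoiding $O$. For a constant $t'$ to be chosen, define
$$F_e=\{e\text{ is the only successful edge},\ \mathcal K_e\text{ is moderate},\ Y_e\le t'r^4\}.$$
These events are disjoint. On each of them, $K^+$ contains an active target and has at most $(H+t+t')r^4$ vertices.

Condition on $\mathcal K_e=\mathcal K$, with $\mathcal K$ moderate. The following three events are independent:

- The edge $e$ is $p$-open. This has probability at least $r^{-2}$.
- The cluster $\mathcal K$ contains an active target. This has probability at least $1-e^{-m(\mathcal K)}\gtrsim m(\mathcal K)$.
- No other edge of $E$ that ends in $\mathcal K$ is $p$-open. There are at most $tr^2$ such edges, so this has probability $\gtrsim1$.

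The remaining requirements involve variables independent of these three events. Introduce a ghost field of intensity $r^{-4}$, and consider two kinds of failure.

(i) An edge of $E$ not ending in $\mathcal K$ is successful. For a given edge $f$, this has probability $\lesssim r^{-2}\varphi(f^+)\lesssim r^{-4}$.

(ii) An edge from $K\cup\mathcal K$ to $(W\cup\mathcal K)^c$ is $p$-open, and its outer endpoint is $p$-connected to the ghost field outside $W\cup\mathcal K$. The weight of such an edge is uniform above a threshold of at least $p_c$. By (1.6), this failure also has probability $\lesssim r^{-4}$.

There are $O(r^4)$ possible failures. Each is increasing in the set of active targets and in the ghost field, and decreasing in the weights. By the Harris inequality, none occurs with probability at least some $c>0$. The probability that $Y_e>t'r^4$ and no failure of kind (ii) occurs is at most $e^{-t'}$. Choose $t'$ with $e^{-t'}\le c/2$. Then
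$$\sum_{e\in E}\mathbb P(F_e)\gtrsim\sum_{e\in E}r^{-2}\,\mathbb E\big[m(\mathcal K_e)1_{\{\mathcal K_e\text{ moderate}\}}\big]\ge I/2.\qquad\square$$

## 4. Proof of Theorem 1.1 and Corollary 1.2

Section 4.1 collects three elementary facts. We treat invasion clusters in Section 4.2 and trees in Section 4.3.

### 4.1. Preliminaries

**LEMMA 4.1.** (a) *Every finite set $A$ carries a measure $m\le1$ with $|m|=\mathcal E_j(m)=\operatorname{Cap}_j(A)$. It also has a subset $A'$ with $|A'|\ge\operatorname{Cap}_j(A)/4$ and $\mathcal E_j(A')\le2|A'|$.*

(b) *If a finite set $A$ is the union of $q$ sets, then one of them has capacity at least $\operatorname{Cap}_j(A)/q^2$.*

(c) *If $w_n\ge0$, $\sum_nw_n=\infty$ and $\mathbb P(G_n)\ge1-\delta$ for all $n$, then $\sum_nw_n1_{G_n}=\infty$ with probability at least $1-\delta$.*

PROOF. (a) A minimizing probability measure $\nu$ satisfies $k_j*\nu=1/\operatorname{Cap}_j(A)$ on its support. Since $k_j(0)=1$, we may take $m=\operatorname{Cap}_j(A)\nu$. Now include each $a$ in a random set $A'$ independently with probability $m(a)/2$. Then
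$$\mathbb E[2|A'|-\mathcal E_j(A')]\ge\operatorname{Cap}_j(A)/4.$$
Since $\mathcal E_j(A')\ge|A'|$, any realization attaining at least this value has both properties.

(b) Restrict $\nu$ to one of the sets that has mass at least $1/q$.

(c) Let $F=\{\sum_nw_n1_{G_n}\le t\}$. Then $t\ge\sum_nw_n\mathbb P(F\cap G_n)$, which forces $\mathbb P(F)\le\delta$. Let $t\to\infty$. □

For fixed $x$ and large $n$, the shell $\Lambda_n$ is covered by three consecutive dyadic shells centered at $x$. By (b), condition (1.8) is therefore invariant under translations. It is also unaffected by removing finitely many points. So for Theorem 1.1(b) it suffices to prove that $X_j(0)\cap A\ne\varnothing$ a.s. We write $A_n=A\cap\Lambda_n$.

### 4.2. The invasion cluster

Fix $\delta\in(0,1/100)$. Let $L$ be a large power of $2$, depending on $\delta$, and put
$$r=r_n=2^n/(8L),\qquad K=K_r,\qquad D=20L.$$
Lemma 2.2 with parameters $(\delta,D)$ provides a constant $H_1$ and a set $\mathcal R_1$. For a small $\varepsilon>0$, to be chosen in terms of $L$ and $H_1$, the same lemma with parameters $(\varepsilon\delta/2,D)$ provides $H_2$ and $\mathcal R_2$.

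Let $\mathcal F_n$ be the history of the invasion up to $K$. Let $G_n\in\mathcal F_n$ be the event that:

(G1) $K\subset B(Lr)$ and $|K|\le Lr^4$;

(G2) there is an $H_1$-regular set $S\subset K\setminus B(r/L)$ with $|S|\ge r^4/2$;

(G3) there is an $H_2$-regular set $S'\subset K$ with $|K\setminus S'|\le\varepsilon r^4$.

By (1.3), we have $\mathbb P(|K\cap B(r/L)|>r^4/4)\le\delta$ when $L$ and $r$ are large. Lemmas 2.1 and 2.2 then give $\mathbb P(G_n)\ge1-4\delta$ for large $n$.

On $G_n$ we apply Proposition 3.1 with $O=\varnothing$, with $E$ the set of edges from $S'$ to $K^c$, and with $m$ the measure on $A_n$ from Lemma 4.1(a) for $j=4$. Each $a\in A_n$ is declared active with probability $m(a)$, using extra randomness. Since $k_4\lesssim r^2k_2$ at distances of order $r$, the regularity of $S'$ gives $\mathcal E_4(\mu)\lesssim|\mu|$. Only the lower bound on $I$ remains to be checked.

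A self-avoiding path from $u\in S$ to $a\in A_n$ either visits $K\setminus S'$ or leaves $K$ for the last time through an edge of $E$. Applying the BK inequality to an auxiliary critical percolation on the whole lattice, we obtain the deterministic bound
$$\tau(u-a)\le\sum_{w\in K\setminus S'}\tau(u-w)\tau(w-a)+\sum_{e\in E}\tau(u-e^-)\tau^K(e^+,a).$$
Sum over $u\in S$ and against $m$, and use the regularity of $S$. With constants depending on $L$ and $H_1$ but not on $\varepsilon$,
$$|m|r^{6-d}\lesssim\varepsilon|m|r^{6-d}+r^2I.\tag{4.1}$$
For small $\varepsilon$, this gives $I\gtrsim|m|r^{4-d}$. Proposition 3.1 thus applies, with $H$ and $H'$ independent of $n$ and $A$.

When it continues from $K$, the invasion visits all of the finite set $K^+$ before it visits any other vertex. Choose an integer $N$ with $2^{4N}>H'+1$. Then
$$\mathbb P\big(K_{r_{n+N}}\cap A_n\ne\varnothing\mid\mathcal F_n\big)\gtrsim2^{-n(d-4)}\operatorname{Cap}_4(A_n)\,1_{G_n}.\tag{4.2}$$
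Taking expectations proves Theorem 1.1(a) for $j=4$.

If (1.8) holds, then the series diverges along some residue class modulo $N$. By Lemma 4.1(c), the sum of the conditional probabilities in (4.2) along this class is infinite with probability at least $1-4\delta$. The event in (4.2) belongs to $\mathcal F_{n+N}$, so Lévy's conditional Borel–Cantelli lemma gives $\mathbb P(C(0)\cap A\ne\varnothing)\ge1-4\delta$. Since $\delta$ is arbitrary, this proves Theorem 1.1(b) for $j=4$. □

### 4.3. The tree

We now use as targets the invasions started from points of $A$. We keep the notation of Section 4.2, but choose $L,\varepsilon,N$ afresh. The index $n$ runs over the large integers in a fixed residue class modulo $N$.

Let $A_n'\subset A_n$ be given by Lemma 4.1(a) for $j=6$, and write $\alpha_n=|A_n'|$. The energy bound implies $\alpha_n\lesssim r^{d-6}$. From each $a\in A_n'$, run the invasion until it has visited $r^4$ vertices or has left $B(a,Lr)$, whichever comes first. Let $O_n$ be the union of the visited sets. Then
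$$|O_n|\le\alpha_nr^4,\qquad O_n\subset\{z:6Lr\le|z|\le18Lr\}.$$
Let $O$ be the union of the sets $O_{n'}$ with $n'\le n$. Let $\mathcal F_n$ be the joint history of these invasions and of $K$, so that $W=K\cup O$.

Let $G_n\in\mathcal F_n$ be the event that (G1)–(G3) hold, together with the following:

(G4) there is an $H_1$-regular set $Z\subset O_n$ with $|Z|\ge\alpha_nr^4/(4L)$;

(G5) there is an $H_2$-regular set $Z'\subset O_n$ with $|O_n\setminus Z'|\le\varepsilon\alpha_nr^4$.

*The probability of $G_n$.* Call $a\in A_n'$ *fine* if
$$K_r(a)\subset B(a,Lr),\qquad|K_r(a)\setminus\mathcal R_1|\le r^4/2,\qquad|T(a)\cap A_n'|\le L.$$
By (1.3), we have $\mathbb E\sum_{a\in A_n'}|T(a)\cap A_n'|\lesssim\mathcal E_6(A_n')\le2\alpha_n$. For large $L$, the expected number of points that are not fine is therefore at most $3\delta\alpha_n$. With probability at least $1-6\delta$, at least half of the points are fine.

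Each fine point contributes at least $r^4/2$ vertices to $O_n\cap\mathcal R_1$. A vertex is contributed by at most $L$ fine points, because these points all lie in one tree. This gives (G4). Next, $\mathbb E|O_n\setminus\mathcal R_2|\le\varepsilon\delta\alpha_nr^4$, so (G5) fails with probability at most $\delta$. Altogether, $\mathbb P(G_n)\ge1-11\delta$.

*The bridge.* Suppose that $G_n$ occurs, that $\alpha_n>0$ and that $K\cap O=\varnothing$. Let $E$ be the set of edges from $S'$ to $W^c$, and $F$ the set of edges from $Z'$ to $W^c$. For $f\in F$, declare the target $f^+$ active if
$$U_f\le s_f+r^{-2}(1-s_f).$$
Given $\mathcal F_n$, these events are independent of each other and of the weights used in Section 3, and each has probability $r^{-2}$. If $H\ge H_2$, then the edge $f$ of an active target is $p$-open. We have $|m|\le\Delta\alpha_nr^2$, and the two energy bounds in (3.2) follow from the regularity of $S'$ and $Z'$.

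To bound $I$, let $\mathcal B=W\setminus(S'\cup Z')$. Consider a path from $u\in S$ to $v\in Z$ that avoids $\mathcal B$. Take its first vertex in $O$, and its last vertex in $K$ before that. The portion between them starts with an edge of $E$, ends with an edge of $F$, and otherwise avoids $W$. Hence
$$\tau(u-v)\le\sum_{w\in\mathcal B}\tau(u-w)\tau(w-v)+\sum_{e\in E,\,f\in F}\tau(u-e^-)\tau^W(e^+,f^+)\tau(f^--v).\tag{4.3}$$
We sum over $u\in S$ and $v\in Z$, with constants depending only on $L$, $H_1$ and the lattice. The left-hand side is $\gtrsim\alpha_nr^{10-d}$, and the last term is $\lesssim r^4I$.

The remaining term is $\sum_{w\in\mathcal B}\psi_S(w)\psi_Z(w)$, where $\psi_S=\tau*1_S$ and $\psi_Z=\tau*1_Z$ are bounded. We split $\mathcal B$ into three parts.

- The set $K\setminus S'$ has at most $\varepsilon r^4$ vertices, and there $\psi_Z\lesssim\alpha_nr^{6-d}$.
- The set $O_n\setminus Z'$ has at most $\varepsilon\alpha_nr^4$ vertices, and there $\psi_S\lesssim r^{6-d}$.
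- The set $O\setminus O_n$ has $\lesssim(2^{-N}r)^{d-2}$ vertices, and it lies in $B(r/(2L))$ when $N$ is large. There $\psi_S\lesssim r^{6-d}$ and $\psi_Z\lesssim\alpha_nr^{6-d}$.

It follows that
$$\alpha_nr^{10-d}\lesssim(\varepsilon+2^{-N})\alpha_nr^{10-d}+r^4I.$$
Fix a small $\varepsilon$. For all sufficiently large $N$, we get $I\gtrsim\alpha_nr^{6-d}\gtrsim|m|r^{4-d}$. Proposition 3.1 then applies with constants $H,H'$ that do not depend on $N$. We increase $N$ so that $2^{4N}>H'+1$.

*Conclusion.* Suppose that the event in Proposition 3.1 occurs. As long as the invasion from $0$ has visited only vertices of $K^+$, its frontier contains a $p$-open edge: either an edge to another vertex of $K^+$, or the edge from an active target to $O$. The first vertex it visits outside $K^+$ is therefore reached through a $p$-open edge, and so belongs to $O$. Thus
$$\mathbb P\big(K_{r_{n+N}}\cap O\ne\varnothing\mid\mathcal F_n\big)\gtrsim2^{-n(d-6)}\operatorname{Cap}_6(A_n)\,1_{G_n}.\tag{4.4}$$
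This also holds when $K$ already meets $O$, since the right-hand side is bounded. If $C(0)$ meets $O$, then $T(0)$ meets $A$. Theorem 1.1 for $j=6$ now follows from (4.4) exactly as the case $j=4$ followed from (4.2). □

PROOF OF COROLLARY 1.2. When $k=j$, we have $|A_n|\asymp2^{n(d-j)}$ and $\mathcal E_j(A_n)\lesssim n|A_n|$. The $n$th term of (1.8) is then $\gtrsim1/n$, and Theorem 1.1(b) applies. This also covers $k<j$.

When $k>j$, (1.3) gives
$$\mathbb E|X_j(x)\cap A|\lesssim(1+\operatorname{dist}(x,A))^{j-k}.$$
This is finite, and it tends to zero as $x$ moves away from $A$. The remaining assertions follow. □

## 5. Proof of Theorems 1.3 and 1.4

We first show that invasion clusters and trees have large capacity themselves.

**LEMMA 5.1.** *Let $(i,j)\in\{(4,4),(6,4),(6,6)\}$. For every $\delta>0$ there is an $L$ such that, for all large $r$, with probability at least $1-\delta$,*
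$$\operatorname{Cap}_j\big(X_i(0)\cap[B(Lr)\setminus B(r/L)]\big)\ge\frac{r^i}{L\lambda_{i+j}(r)}.\tag{5.1}$$

PROOF. It suffices to find, with probability close to $1$, a set $S\subset X_i(0)\cap B(Hr)$ with
$$|S|\ge r^i/H,\qquad\mathcal E_j(S)\le H\lambda_{i+j}(r)|S|,\tag{5.2}$$
for some constant $H$. Indeed, by (1.3), for large $L$ it is likely that at least half of $S$ lies outside $B(r/L)$, and the uniform measure on that part gives (5.1). For $i=4$, such a set is provided by Lemmas 2.1 and 2.2(b).

Let $i=6$ and $Q=B(r)$. Call $x\in Q$ *good* if $K_r(x)\subset B(x,H_0r)$ and $K_r(x)$ contains a critical cluster with at least $r^4/H_0$ vertices. For large $H_0$, each point is good with probability close to $1$.

Distinct trees that contain good points contain distinct critical clusters of this size within $B((H_0+1)r)$. By (1.7), the expected number of such clusters is $\lesssim r^{d-6}$. Hence, for $\xi>0$,
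$$\mathbb E\,\#\{x\in Q:x\text{ is good and }|T(x)\cap Q|\le\xi r^6\}\lesssim\xi r^d.$$
In addition, by (1.2) and (1.3),
$$\mathbb E\sum_{x\in Q}\frac{\mathcal E_j(T(x)\cap Q)}{|T(x)\cap Q|}=\sum_{u,v\in Q}\mathbb P(v\in T(u))\,k_j(u-v)\lesssim r^d\lambda_{6+j}(r).$$
So for a uniformly chosen $x\in Q$ and large $H$, the set $S=T(x)\cap Q\subset B(x,2r)$ satisfies (5.2) with probability close to $1$. The probability that $T(x)\cap B(x,2r)$ contains a set satisfying (5.2) does not depend on $x$, which completes the proof. □

PROOF OF THEOREM 1.3. If $d>i+j$, then the expected size of the intersection is finite by (1.3).

Suppose that $d\le i+j$. By symmetry and translation invariance, we may take $i\ge j$ and $x=0$. Let $G_\ell$ be the event (5.1) for $X_i'(0)$, with $r=2^\ell$. The annulus in (5.1) meets boundedly many shells $\Lambda_n$, and each shell meets boundedly many of these annuli. By Lemma 4.1(b), the series (1.8) for $A=X_i'(0)$ is at least a constant multiple of
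$$\sum_\ell\frac{2^{\ell(i+j-d)}}{\lambda_{i+j}(2^\ell)}\,1_{G_\ell}.$$
The coefficients equal $1$ when $d<i+j$, and are of order $1/\ell$ when $d=i+j$. By Lemma 4.1(c), the series (1.8) diverges with probability at least $1-\delta$ for every $\delta>0$, and hence almost surely. Now condition on $X_i'(0)$ and apply Theorem 1.1(b). □

PROOF OF THEOREM 1.4. Define new weights $U'$ by resampling independently all edges with an endpoint in $C(x)$, and keeping the other weights. Given $C(x)$, the weights that are kept are independent and uniform [6, Lemma 3.2]. Therefore $U'$ is an i.i.d. uniform family independent of $C(x)$, and we may use it to construct $C'(y)$.

(a) Suppose that, with positive probability, $C(x)$ and $C(y)$ are disjoint and joined by only finitely many edges. Given $U$, there is then a positive probability that the resampling increases the weights of all these edges. The invasion from $y$ never accepted them, so in that case $C'(y)=C(y)$. Hence $C(x)\cap C'(y)=\varnothing$ with positive probability, contrary to Theorem 1.3.

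For the singularity, recall that $C(x)$ and $C(y)$ are a.s. either disjoint or equal up to a finite set. The independent pair is a.s. not disjoint. It also has infinite symmetric difference a.s. Indeed, for every fixed $L$,
$$\mathbb E|C(x)\cap C'(y)\cap B(x,Lr)|\lesssim\lambda_8(r)=o(r^4),$$
whereas Lemma 2.1 shows that $|C(x)\cap B(x,Lr)|\ge r^4$ with probability close to $1$ when $L$ is large. Thus $\mathcal D(x,y)=1$.

(b) Let $J$ be the event that $C'(y)$ contains a vertex of $C(x)$ or a neighbor of one. The two invasions from $y$ agree until they first visit such a vertex. So $J$ is also the corresponding event for $C(y)$, and $C(y)=C'(y)$ outside $J$. By independence and (1.3),
$$\mathcal D(x,y)\le\mathbb P(J)\lesssim(k_4*k_4)(x-y)\lesssim|x-y|^{8-d}.$$

For the lower bounds, apply Lemma 5.1 to $C(x)$ with $\delta=1/2$ and $r=\lceil2L|x-y|\rceil$. The annulus around $x$ in (5.1) is covered by boundedly many dyadic shells around $y$, all with radius of order $r$. By Lemma 4.1(b), with probability at least $1/2$ the part of $C(x)$ in one of these shells has capacity $\operatorname{Cap}_4\gtrsim r^4$. Theorem 1.1(a) now gives
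$$\mathbb P(J)\ge\mathbb P(C(x)\cap C'(y)\ne\varnothing)\gtrsim|x-y|^{8-d}.$$
On the other hand, $\mathbb P(C(x)\cap C(y)\ne\varnothing)\lesssim|x-y|^{6-d}$ by (1.3). Subtracting this from each of the two probabilities in the last display gives both lower bounds. □
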